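\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{construction}{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathbb{R}_{\rm c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\res}{{\upharpoonright}}

\title{Computable Points in Star-Shaped and\\ Semialgebraically Contractible Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Roux and Ziegler conjectured that every nonempty star-shaped $\Pi^0_1$ subset of $\R^d$ has a computable point, and they verified the planar case.
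We prove the conjecture in every dimension, in two stronger forms.
A nonempty $\Pi^0_1$ subset of $\R^d$ has a computable point if it is a finite union of star-shaped sets, or if it can be contracted by a semialgebraic homotopy.
No effectivity is required of the star-shaped pieces or of the homotopy.
We also give two limits to these results: countable unions of star-shaped sets suffice exactly when $d\leq 2$, and a Lipschitz contraction does not suffice in $\R^3$.
\end{abstract}

\section{Background}

A nonempty co-c.e.\ closed set, or $\Pi^0_1$ set, in Euclidean space may have no computable point.
For example, Specker \cite{Spe} found a computable function on $[0,1]$ which attains its maximum only at incomputable points.
One therefore looks for conditions on the shape of a $\Pi^0_1$ set which rule out this behavior.
Computable points exist in every $\Pi^0_1$ topological ball or sphere (Miller \cite{Mil}), in every $\Pi^0_1$ decomposable chainable continuum (Iljazovi\'c \cite{Ilj}), and in every nonempty convex $\Pi^0_1$ subset of $\R^d$ (Le Roux--Ziegler \cite{RZ}).

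Le Roux and Ziegler \cite[Section 5.1]{RZ} considered two weakenings of convexity.
They asked whether simple connectedness suffices in the plane, and Kihara \cite{Kih} answered this by constructing a contractible planar $\Pi^0_1$ set without computable points.
They also conjectured that {\em star-shapedness} suffices in every dimension, and proved this for $d=2$.
The conjecture does not follow directly from the convex case, because the set of centers of a star-shaped $\Pi^0_1$ set, although convex, need not be $\Pi^0_1$.
To our knowledge, it has remained open for all $d\geq 3$.

In this paper we prove the conjecture, even for finite unions of star-shaped sets (Theorem \ref{thm:finite}).
For countable unions, the conclusion holds in the plane and fails in $\R^3$ (Theorem \ref{thm:countable}).
We then show that the straight-line contraction of a star-shaped set can be replaced by any semialgebraic contraction with arbitrary real coefficients.
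In fact a chain of $d$ semialgebraically null-homotopic inclusions is enough, and the number $d$ is optimal (Theorem \ref{thm:chain}).
Finally, we construct a Lipschitz contractible $\Pi^0_1$ continuum in $\R^3$ without computable points (Theorem \ref{thm:lip}).

Theorems \ref{thm:finite} and \ref{thm:chain} rest on the same principle.
The parameters of the contraction may be incomputable, but the requirement that they work on a given simple subset is a $\Pi^0_1$ condition.
We show that such conditions have many other solutions, in general position.
Coning repeatedly with these substitutes produces a semialgebraic subset which has to contain a computable point.

\section{Preliminaries}

\noindent
{\bf Basic Notation:}
Throughout, $d\geq 1$.
The segment between $x,y\in\R^d$ is denoted by $[x,y]$.
A {\em box} is a product of nondegenerate compact intervals with rational endpoints.
The one-point space $\R^0$ also counts as a box.
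For $X\subseteq\R^m\times\R^n$ and $a\in\R^m$, we put $X_a=\{x:(a,x)\in X\}$.

\medskip

\noindent
{\bf Computability Theory:}
A subset of $\R^n$ is $\Pi^0_1$ if its complement is the union of a c.e.\ family of open rational balls.
We use the following standard facts (see Weihrauch \cite{Wei}).
The $\Pi^0_1$ sets are closed under finite unions, intersections and products.
If $f$ is a computable map on a box, then preimages of $\Pi^0_1$ sets, and images of $\Pi^0_1$ subsets of the box, are $\Pi^0_1$.
If $C$ is $\Pi^0_1$ and $Q$ is a box, then $\{a:(\forall t\in Q)\;(a,t)\in C\}$ is $\Pi^0_1$, since it is enough to quantify over rational $t$.
Isolated points of $\Pi^0_1$ sets are computable.
A bounded map on a box is computable if its graph is $\Pi^0_1$.

We fix a nonempty $\Pi^0_1$ set $P\subseteq[0,1]$ without computable points.

\medskip

\noindent
{\bf Semialgebraic Geometry:}
A set is {\em semialgebraic} if it is a finite Boolean combination of sets given by polynomial inequalities with real coefficients.
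We call it {\em definable} if the coefficients can be taken from the field $\Rc$ of computable reals.
A map is semialgebraic (definable) if its graph is.
A semialgebraic set with empty interior is called {\em thin}.
We use the following facts (see \cite[Chapters 2 and 5]{BCR} and \cite[Chapter 4]{vdD}).
\begin{enumerate}
\item[(S1)] The field $\Rc$ is real closed \cite{Ric}. Hence, by the Tarski--Seidenberg theorem, the definable sets, like the semialgebraic sets, are closed under first-order definitions, and every nonempty definable set has a computable point.
\item[(S2)] Every closed definable set is $\Pi^0_1$. Indeed, by the finiteness theorem \cite[Theorem 2.7.2]{BCR} over $\Rc$, it is a finite union of sets $\{q_1\geq 0,\dots,q_k\geq 0\}$, where the $q_i$ are polynomials over $\Rc$.
\item[(S3)] Every thin set lies in the zero set of a nonzero polynomial. A finite union of thin sets is thin.
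\item[(S4)] Dimension of semialgebraic sets is additive on products and does not increase under projections. A thin subset of $\R^n$ has dimension less than $n$. If $Z\subseteq\R^d\times\R^n$ is semialgebraic and $\dim Z_x\leq k$ for all $x$, then $\dim Z\leq d+k$. Here $\dim\emptyset=-\infty$.
\end{enumerate}

\noindent
{\bf Contractions:}
A set $S\subseteq\R^d$ is {\em star-shaped} with {\em center} $g\in S$ if $[g,x]\subseteq S$ for all $x\in S$.
A {\em null-homotopy} is a continuous map $H:\R^d\times[0,1]\to\R^d$ such that $H(x,1)=x$ and $H(x,0)$ is independent of $x$.
It {\em contracts $S$ within $S'$} if $H(S\times[0,1])\subseteq S'$; this implies $S\subseteq S'$.
We call $S$ {\em semialgebraically contractible} if a semialgebraic null-homotopy contracts $S$ within itself.
The set $S$ is not required to be semialgebraic.

\begin{example}\label{exa}~
\begin{enumerate}
\item A star-shaped set with center $g$ is contracted within itself by $H(x,t)=tx+(1-t)g$. Its image under any semialgebraic homeomorphism of $\R^d$ is also semialgebraically contractible.
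\item Let $G_j$ be the set of all $x\in[0,1]^d$ with at least $d-j$ coordinates in $P$. Fix $p\in P$, and let $H$ move the coordinates linearly to $p$, one after another. Since only one coordinate is moving at any time, $H$ contracts $G_{j-1}$ within $G_j$. The sets $G_0,\dots,G_{d-1}$ are $\Pi^0_1$ and have no computable points.
\end{enumerate}
\end{example}

\noindent
{\bf Free Parameters:}
A point $a^*\in\R^e$, where $e\geq 0$, is {\em free} if its coordinates are algebraically independent over $\Rc$.
Every polynomial over $\Rc$ has constant sign near a free point.
Thus {\em a definable set which contains a free point contains a neighborhood of it}.

\begin{lemma}\label{lem:param}
For every $g\in\R^n$ there are a box $B$, a free point $a^*$ in the interior of $B$, and a computable definable map $\gamma:B\to\R^n$ such that $\gamma(a^*)=g$ and $\gamma$ extends analytically to a neighborhood of $B$.
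\end{lemma}

\begin{proof}
Let $a^*$ be a transcendence basis of $\Rc(g)$ over $\Rc$.
Each coordinate $g_i$ is a simple root of $q_i(a^*,\cdot)$ for some polynomial $q_i$ over $\Rc$.
By the implicit function theorem, there is a compact rational interval $J_i$ around $g_i$ such that, for all $a$ near $a^*$, the polynomial $q_i(a,\cdot)$ has exactly one root $\gamma_i(a)$ in $J_i$, and this root is analytic in $a$.
Over a small box $B$ around $a^*$, the graph of $\gamma$ is definable, bounded and $\Pi^0_1$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $C\subseteq\R^n$ be a bounded $\Pi^0_1$ set, and let $V$ be its linear span.
Then $V$ and $V^\perp$ have bases consisting of computable vectors.
\end{lemma}

\begin{proof}
We may assume $k=\dim V>0$.
Choose a basis $x_1,\dots,x_k\in C$ of $V$.
The matrix $M$ with these rows has an invertible submatrix $M_J$, where $J$ is a set of $k$ columns.
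Choose boxes $U_i\ni x_i$ so small that $M_J$ stays invertible when the $i$-th row varies in $U_i$.
The computable map $M\mapsto M_J^{-1}M$ is constant on the nonempty $\Pi^0_1$ set $\prod_i(C\cap U_i)$, because only one $k\times n$ matrix has row space $V$ and the identity matrix in the columns $J$.
This matrix forms a $\Pi^0_1$ singleton, so it is computable.
Its rows are a basis of $V$, and linear algebra over $\Rc$ gives a basis of $V^\perp$.
\end{proof}

The next proposition supplies the substitutes mentioned in Section 1.
No independence between the points $a^*_n$ is assumed; they may all be equal.

\begin{prop}\label{prop:general}
For $1\leq n\leq N$, let $a^*_n\in\R^{e_n}$ be free, and let $K_n\subseteq\R^{e_1}\times\dots\times\R^{e_n}$ be a bounded $\Pi^0_1$ set.
Put $K_0=\R^0$, and suppose that
\[K_{n-1}\times\{a^*_n\}\subseteq K_n\qquad(1\leq n\leq N).\]
Then $K_N$ is not contained in any thin set.
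\end{prop}

\begin{proof}
By (S3), it is enough to show that no nonzero real polynomial vanishes on $K_n$.
We use induction on $n$, the case $n=0$ being trivial.
Suppose that a nonzero polynomial of degree at most $k$ vanishes on $K_n$.
Let $\nu$ be the map which lists all monomials of degree at most $k$.
The polynomials of degree at most $k$ vanishing on $K_n$ correspond to the vectors orthogonal to the bounded $\Pi^0_1$ set $\nu(K_n)$.
By Lemma \ref{lem:span}, there is a nonzero such polynomial $q$ with coefficients in $\Rc$.
Write
\[q(a_1,\dots,a_n)=\sum_\mu q_\mu(a_n)\,\mu(a_1,\dots,a_{n-1}),\]
where $\mu$ ranges over monomials.
The real polynomial $q(\cdot,a^*_n)$ vanishes on $K_{n-1}$.
By the induction hypothesis, $q_\mu(a^*_n)=0$ for all $\mu$.
Since $a^*_n$ is free, every $q_\mu$ is zero, which is a contradiction.
\end{proof}

\section{Computable Points of Star-Shaped Sets}

\begin{theorem}\label{thm:finite}
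If a nonempty $\Pi^0_1$ set $S\subseteq\R^d$ is a union of finitely many star-shaped sets, then $S$ has a computable point.
\end{theorem}

We need two elementary pigeonhole lemmata.
A {\em factor} of a word is a nonempty block of consecutive letters.

\begin{lemma}\label{lem:word}
Let $m,h\geq 1$.
Every word of length at least $h^m$ over an alphabet of $m$ letters has a factor in which each letter occurs either not at all or at least $h$ times.
\end{lemma}

\begin{proof}
We use induction on $m$.
If all $m$ letters occur at least $h$ times, as is the case when $m=1$, take the whole word.
Otherwise delete a letter which occurs fewer than $h$ times.
This leaves at most $h$ factors, of total length greater than $h(h^{m-1}-1)$.
One of them has length at least $h^{m-1}$, and the induction hypothesis applies to it.
\end{proof}

\begin{lemma}\label{lem:flag}
Let $F_1\supseteq\dots\supseteq F_N$ be nonempty closed subsets of a metric space, and let $\mathcal{C}$ be a finite family of closed sets covering $F_1$.
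Then there is $C\in\mathcal{C}$ such that, for every $k$, the set $C\cap F_k$ has nonempty interior relative to $F_k$.
\end{lemma}

\begin{proof}
If finitely many closed sets cover a space, then so do the closures of their interiors, because the union of their boundaries is nowhere dense.
For $C\in\mathcal{C}$, put $C^0=C$, and let $C^k$ be the closure of the interior of $C^{k-1}\cap F_k$ relative to $F_k$.
By induction, the sets $C^k$ cover $F_k$.
Choose $C$ with $C^N\neq\emptyset$.
Since $C\supseteq C^1\supseteq\dots\supseteq C^N$, this $C$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $g_1,\dots,g_m\in S$ be centers of the star-shaped pieces.
Apply Lemma \ref{lem:param} to the tuple $(g_1,\dots,g_m)$.
We obtain a box $B$, a free point $a^*$, and maps $\gamma_1,\dots,\gamma_m:B\to\R^d$ with $\gamma_i(a^*)=g_i$.
Let $L_i$ be the affine hull of $\gamma_i(B)$.
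It is affinely spanned by computable points, namely the values of $\gamma_i$ at rational points of $B$.

\begin{construction}
Put $N=(d+1)^m$, and let $1\leq n\leq N$.
Given $\ba\in B^n$, $t\in[0,1]^n$ and a word $c\in\{1,\dots,m\}^n$, define
\[y_1=\gamma_{c_1}(a_1),\qquad y_k=t_ky_{k-1}+(1-t_k)\gamma_{c_k}(a_k)\quad(2\leq k\leq n).\]
The coordinate $t_1$ is not used. Put
\[K_n=\{\ba\in B^n:(\forall t\in[0,1]^n)(\exists c\in\{1,\dots,m\}^n)\;y_1,\dots,y_n\in S\}.\]
\end{construction}

Since there are only finitely many words $c$, the set $K_n$ is $\Pi^0_1$.
We have $a^*\in K_1$ because $g_1\in S$.
Moreover $K_{n-1}\times\{a^*\}\subseteq K_n$, since whenever $y_{n-1}\in S$ we can choose $c_n$ with $[g_{c_n},y_{n-1}]\subseteq S$.

\begin{claim}
There is $\ba\in K_N$ such that, for every $i$ and every set $I$ of $d+1$ indices, the points $\gamma_i(a_k)$ with $k\in I$ affinely span $L_i$.
\end{claim}

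Fix $i$ and $I$, and consider the matrix with rows $(1,\gamma_i(a_k))$ for $k\in I$.
Some $d+1$ points of $\gamma_i(B)$, with repetitions allowed, span $L_i$.
So some minor of order $1+\dim L_i$ is not identically zero on $B^N$.
This minor is analytic and semialgebraic, and hence its zero set is thin.
By Proposition \ref{prop:general}, $K_N$ has a point outside these finitely many thin sets.
This proves the claim, and we fix such a point $\ba$.

\begin{claim}
The set $S$ contains a nonempty relatively open subset of an affine subspace spanned by computable points.
\end{claim}

Since $\ba\in K_N$, the closed sets $C_c=\{t\in[0,1]^N:y_1,\dots,y_N\in S\}$ cover the cube.
Apply Lemma \ref{lem:flag} to the faces $F_k=\{t\in[0,1]^N:t_1=\dots=t_k=0\}$.
We obtain one word $c$ such that $C_c\cap F_k$ has nonempty interior in $F_k$ for every $k$.
By Lemma \ref{lem:word}, $c$ has a factor $c_k\dots c_l$ in which every occurring letter occurs at least $d+1$ times.
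Put $z_j=\gamma_{c_j}(a_j)$, and let $L$ be the affine hull of $z_k,\dots,z_l$.
By the choice of $\ba$, $L$ is the affine hull of $L_{c_k}\cup\dots\cup L_{c_l}$.
Therefore $L$ is spanned by computable points.

For $t\in F_k$ we have $y_k=z_k$, and so $y_l=\sum_{j=k}^l\lambda_jz_j$, where
\[\lambda_k=t_{k+1}\cdots t_l,\qquad\lambda_j=(1-t_j)\,t_{j+1}\cdots t_l\quad(k<j\leq l).\]
These formulas define a homeomorphism from $(0,1)^{l-k}$ onto the open simplex $\{\lambda:\lambda_j>0,\ \sum_j\lambda_j=1\}$.
The map $\lambda\mapsto\sum_j\lambda_jz_j$ is an affine surjection from the hyperplane $\sum_j\lambda_j=1$ onto $L$, so it is open.
Thus the points $y_l$ with $t\in C_c\cap F_k$ cover a nonempty open subset of $L$.
All of them belong to $S$, which proves the claim.

\medskip

Rational affine combinations of computable points spanning $L$ are computable and dense in $L$.
Hence one of them lies in $S$.
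\end{proof}

\begin{cor}[The conjecture of Le Roux and Ziegler]\label{cor:star}
Every nonempty star-shaped $\Pi^0_1$ set $S\subseteq\R^d$ has a computable point.
Moreover, every center of $S$ is a limit of computable points of $S$.
\end{cor}

\begin{proof}
The intersection of $S$ with any box containing a center is a star-shaped $\Pi^0_1$ set.
\end{proof}

Whether finiteness is needed in Theorem \ref{thm:finite} depends on the dimension.

\begin{theorem}\label{thm:countable}
There is a nonempty $\Pi^0_1$ subset of $\R^d$ which is a countable union of star-shaped sets and has no computable point if and only if $d\geq 3$.
\end{theorem}

\begin{proof}
It suffices to treat $d=2$ and $d=3$.
Let $S\subseteq\R^2$ be a nonempty $\Pi^0_1$ set which is a countable union of star-shaped sets.
If $S$ has an interior point or an isolated point, then it has a computable point, so assume that it has neither.
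Countably many of the closed sets $\{x:[g,x]\subseteq S\}$ cover $S$.
By the Baire category theorem, there are $g\in S$ and a box $U$ whose interior meets $S$ such that $[g,x]\subseteq S$ for all $x\in S\cap U$.
Taking $x\neq g$ in the interior of $U$, we see that for some rational $\varepsilon>0$ the bounded $\Pi^0_1$ set
\[C=\{(x,y):|x-y|\geq\varepsilon\ \&\ [x,y]\subseteq S\cap U\}\]
is nonempty.
If $(x,y)\in C$, then $g,x,y$ are collinear, since otherwise $S$ would contain a solid triangle.
So the cross product $(1,x)\times(1,y)\in\R^3$, which is the coefficient vector of the line through $x$ and $y$, is nonzero and orthogonal to $(1,g)$.
Apply Lemma \ref{lem:span} to the span $V$ of these cross products.
If $\dim V=2$, then $(1,g)$ spans $V^\perp$, and $g$ is computable.
If $\dim V=1$, then $S$ contains a nondegenerate segment of a line with computable coefficients, and hence a computable point.

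\begin{construction}
In $\R^3$, put $\iota(x,y,t)=(y,x,1-t)$ and
\[A(q)=\{((1-t)q+ts,\;tv,\;t):t\in[0,1],\ s\in[-1,1],\ v\in P\}.\]
Let $A=\bigcup_{q\in P}A(q)$ and $S=A\cup\iota(A)$.
\end{construction}

The set $A$ is a computable image of a bounded $\Pi^0_1$ set, so $S$ is $\Pi^0_1$.
A computable point $(x,y,t)\in A$ would give the computable point $y/t\in P$ if $t>0$, and $x\in P$ if $t=0$.
So $S$ has no computable point.
Each $A(q)$ is star-shaped with center $(q,0,0)$.
Let $E\subseteq P$ be the countable set of finite endpoints of components of $\R\setminus P$.
It is dense in $P$, since $P$ has empty interior.

\begin{claim}
The sets $A(q)$ and $\iota(A(q))$ with $q\in E$ cover $S$.
\end{claim}

By symmetry, it is enough to consider $(x,y,t)\in A$.
If $t=1$, the point lies in every $A(q)$.
If $t=0$, it equals $\iota(0,x,1)$ with $x\in P$, so it lies in every $\iota(A(q))$.
If $0<t<1$, put $\xi=x/(1-t)$.
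The point lies in $A(q)$ exactly when $|\xi-q|\leq t/(1-t)$, and this holds for some $q\in P$.
If $\xi\notin P$, take for $q$ a point of $P$ nearest to $\xi$, which belongs to $E$.
If $\xi\in P$, use the density of $E$.
\end{proof}

\section{Computable Points of Contractible Sets}

\begin{theorem}\label{thm:chain}
Let $S_0\subseteq\dots\subseteq S_d$ be nonempty $\Pi^0_1$ subsets of $\R^d$.
Suppose that, for $1\leq j\leq d$, a semialgebraic null-homotopy $H^j$ contracts $S_{j-1}$ within $S_j$.
Then $S_d$ has a computable point.
\end{theorem}

By Example \ref{exa}(2), the chain cannot be shortened.
The topological ingredient of the proof is the following result.

\begin{theorem}[Colored Tverberg theorem; \v{Z}ivaljevi\'c--Vre\'cica \cite{ZV}, see also \cite{BZ}]\label{thm:ZV}
Let $r$ be a prime, and let $V_0,\dots,V_d$ be disjoint sets of $2r-1$ vertices each.
Let $\Delta$ be the simplicial complex whose faces have at most one vertex in each $V_j$.
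For every continuous map $f:|\Delta|\to\R^d$, there are $r$ pairwise disjoint faces of $\Delta$ whose images have a common point.
\end{theorem}

We also need to place a given homotopy in a computable family.

\begin{lemma}\label{lem:family}
Let $H$ be a semialgebraic null-homotopy, and let $Q\subseteq\R^d$ be a box.
There are boxes $B$ and $Q'\supseteq Q$, a free point $a^*\in B$, and a computable definable map
\[B\times Q\times[0,1]\to Q',\qquad(a,x,t)\mapsto H_a(x,t),\]
such that $H_{a^*}$ is the restriction of $H$, and, for every $a\in B$, $H_a(\cdot,1)$ is the identity and $H_a(\cdot,0)$ is constant.
\end{lemma}

\begin{proof}
Choose a box $Q'\supseteq H(Q\times[0,1])$.
The graph of $H$ over $Q\times[0,1]$ is described by a formula with a tuple $g$ of real coefficients.
Apply Lemma \ref{lem:param} to $g$, and substitute $\gamma(a)$ for $g$ in the formula.
This gives a definable set $\Gamma$ whose fiber $\Gamma_{a^*}$ is that graph.

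Let $\overline{\Gamma}$ be the closure of $\Gamma$.
If $z\notin\Gamma_{a^*}$, then an open rational ball around $z$ misses $\Gamma_{a^*}$.
Since $a^*$ is free, the same ball misses $\Gamma_a$ for all $a$ near $a^*$.
Thus $(\overline{\Gamma})_{a^*}=\Gamma_{a^*}$.

Now consider the following property of $a$: we have $(\overline{\Gamma})_a=\Gamma_a$, and $\Gamma_a$ is the graph of a map $H_a:Q\times[0,1]\to Q'$ which is the identity at $t=1$ and constant at $t=0$.
This property is definable and holds at $a^*$, so it holds on a box $B$ around $a^*$.
The part of $\Gamma$ over $B$ is closed and bounded.
By (S2) it is $\Pi^0_1$, so it is the graph of a computable map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Apply Lemma \ref{lem:param} to a point of $S_0$.
We obtain a box $B_0$, a free point $a^*_0$, and a map $\gamma$ from $B_0$ into a box $Q_0$ with $\gamma(a^*_0)\in S_0$.
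For $j=1,\dots,d$ in turn, apply Lemma \ref{lem:family} to $H^j$ and $Q_{j-1}$.
We obtain a box $B_j$, a free point $a^*_j$, and a family $H^j_a:Q_{j-1}\times[0,1]\to Q_j$.

\begin{construction}
Fix a prime $r>d$, and let $\Delta$ be as in Theorem \ref{thm:ZV}.
The vertices in $V_j$ are said to have {\em level} $j$.
Let $\Delta_j$ be the subcomplex spanned by the vertices of level at most $j$.
Let $\bB$ be the box of all tuples $\ba=(a_v)_v$ such that $a_v\in B_j$ for $v\in V_j$.
For $\ba\in\bB$, define $f_\ba:|\Delta_j|\to Q_j$ by induction on $j$:
\begin{align*}
f_\ba(v)&=\gamma(a_v)&&(v\in V_0),\\
f_\ba(ty+(1-t)v)&=H^j_{a_v}(f_\ba(y),t)&&(v\in V_j,\ y\in|\Delta_{j-1}|,\ t\in[0,1]).
\end{align*}
The conditions at $t=0$ and $t=1$ in Lemma \ref{lem:family} ensure that this defines a continuous map $f_\ba:|\Delta|\to\R^d$.
For a nonempty face $\sigma$, put $X_\sigma(\ba)=f_\ba(|\sigma|)$.
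\end{construction}

The set $X_\sigma(\ba)$ is swept out by starting from the image of the lowest vertex of $\sigma$ and applying the homotopies of the other vertices in order.
Hence
\[X_\sigma(\ba)=\{\varphi_\sigma(\ba,t):t\in[0,1]^{\dim\sigma}\},\]
where $\varphi_\sigma$ is computable and definable, and depends only on $t$ and the $a_v$ with $v\in\sigma$.

\begin{claim}
The set of all $\ba\in\bB$ with $f_\ba(|\Delta|)\subseteq S_d$ is not contained in a thin set.
\end{claim}

List the vertices as $v_1,\dots,v_N$ in nondecreasing order of level.
Let $K_n$ consist of the tuples $(a_{v_1},\dots,a_{v_n})$ from the corresponding boxes such that, for every nonempty face $\sigma\subseteq\{v_1,\dots,v_n\}$, we have $X_\sigma\subseteq S_j$, where $j$ is the highest level in $\sigma$.
This is a bounded $\Pi^0_1$ set.

Let $v_n$ have level $j$, and extend a member of $K_{n-1}$ by $a_{v_n}=a^*_j$.
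The vertex $v_n$ is sent to $\gamma(a^*_0)\in S_0$ if $j=0$.
If $j>0$, it is sent to the constant value of $H^j(\cdot,0)$, which lies in $S_j$ because $S_{j-1}\neq\emptyset$.
Every other new face has the form $\sigma\cup\{v_n\}$ with $\sigma\in\Delta_{j-1}$.
Since $X_\sigma\subseteq S_{j-1}$, the image $H^j(X_\sigma\times[0,1])$ of this face lies in $S_j$.
Thus $K_{n-1}\times\{a^*_j\}\subseteq K_n$, and the claim follows from Proposition \ref{prop:general}.

\medskip

Let $O$ be the set of all interior points $\ba$ of $\bB$ for which there is a single point $x$ lying in $f_{\ba'}(|\Delta|)$ for all $\ba'$ in a neighborhood of $\ba$.
By (S1), $O$ is semialgebraic.

\begin{claim}
The set $O$ is dense in $\bB$.
\end{claim}

Let $U\subseteq\bB$ be any box.
By Theorem \ref{thm:ZV}, $U$ is covered by the finitely many semialgebraic sets
\[\{\ba:X_{\sigma_1}(\ba)\cap\dots\cap X_{\sigma_r}(\ba)\neq\emptyset\},\]
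where $\sigma_1,\dots,\sigma_r$ are pairwise disjoint nonempty faces.
By (S3), after shrinking $U$ we may assume that one of these sets contains $U$.
For the corresponding faces, put
\[Z=\{(x,\ba)\in\R^d\times U:x\in X_{\sigma_1}(\ba)\cap\dots\cap X_{\sigma_r}(\ba)\}.\]
Since $Z$ projects onto $U$, we have $\dim Z\geq\dim U$.

As the faces are disjoint, we can write $U=U_1\times\dots\times U_r\times U'$, where $U_i$ carries the coordinates $a_v$ with $v\in\sigma_i$.
Then $Z_x=Y_1(x)\times\dots\times Y_r(x)\times U'$, where $Y_i(x)\subseteq U_i$ is the set of parameters for which $x\in X_{\sigma_i}$.
If $Y_i(x)$ were thin for all $i$ and $x$, then (S4) would give
\[\dim Z\leq d+\dim U-r<\dim U.\]
So some $Y_i(x)$ has nonempty interior.
This means that $x\in X_{\sigma_i}(\ba)$ for all $\ba$ in a nonempty open subset of $U$.
Hence $O$ meets $U$, which proves the claim.

\medskip

Thus $\bB\setminus O$ is thin.
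By the first claim, there is $\ba\in O$ with $f_\ba(|\Delta|)\subseteq S_d$.
For a sufficiently small box $W$ containing $\ba$, the set $\bigcap_{\ba'\in W}f_{\ba'}(|\Delta|)$ is nonempty.
It is definable, and it is contained in $S_d$.
By (S1), it has a computable point.
\end{proof}

\begin{cor}\label{cor:contr}
Every nonempty semialgebraically contractible $\Pi^0_1$ subset of $\R^d$ has a computable point.
\end{cor}

\begin{remark}
Corollary \ref{cor:contr} gives a second proof of the conjecture of Le Roux and Ziegler.
Unlike Theorem \ref{thm:finite}, it does not extend to finitely many homotopies, each contracting a part of the set within the whole.
The grid $(P\times[0,1])\cup([0,1]\times P)$ has no computable point, although each of its two displayed parts can be contracted within it by moving one coordinate at a time.
\end{remark}

\section{Incomputability of Lipschitz Contractible Continua}

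Kihara's example \cite{Kih} shows that Corollary \ref{cor:contr} fails for continuous contractions.
We now show that a Lipschitz bound does not restore it.
A compact set $S$ is {\em Lipschitz contractible} if there is a Lipschitz map $S\times[0,1]\to S$ which is the identity at $t=1$ and constant at $t=0$.

\begin{theorem}\label{thm:lip}
There is a nonempty Lipschitz contractible $\Pi^0_1$ continuum in $\R^3$ without computable points.
\end{theorem}

We shall move the root of a tree inside a shrinking sequence of thickened approximations.
This technique is due to Miller \cite{Mil} and Kihara \cite{Kih}.
Each tree is followed by two parallel copies of itself joined by a short bridge; a related doubling is used in the plane by Brattka, Le Roux, Miller and Pauly \cite{BLMP}.
The bridge below is shaped so as to give a uniform Lipschitz bound.

Identify $\R^3$ with $\R\times\mathbb{C}$.
Define $\psi:\R\to\mathbb{C}$ by $\psi(u)=\ii$ for $u\leq 0$, $\psi(1/2)=1$, and $\psi(u)=0$ for $u\geq 1$, with linear interpolation in between.
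Then $|\psi|\leq 1$, and $\psi$ is $3$-Lipschitz.

A finite or infinite sequence $\delta$ of nonnegative reals is {\em admissible} if $\sum_{m>n}\delta_m\leq\delta_n/4$ whenever $\delta_n>0$.
Put $\ell_n=\sum_{m<n}\delta_m$ and $\ell=\sum_m\delta_m$.
For $c\in\R$ and a binary sequence $\alpha$ of the same length as $\delta$, let
\[w_\alpha(x)=\ii c+\sum_{n:\,\delta_n>0}\alpha_n\delta_n\psi_n(x),\qquad\text{where }\psi_n(x)=\psi\Big(\frac{x-\ell_n}{\delta_n}\Big).\]
The $n$-th term varies only on $[\ell_n,\ell_{n+1}]$, so $w_\alpha$ is $3$-Lipschitz.
Let $D(c,\delta)$ be the union of the graphs of all the $w_\alpha$ over $[0,\ell]$.
It is compact, since $w_\alpha(x)$ is continuous in $(\alpha,x)$.

\begin{lemma}\label{lem:tree}
Let $\delta$ be admissible, and let $e$ be less than its length.
\begin{enumerate}
\item If $x\leq x'$, then $|w_\alpha(x')-w_\beta(x')|\leq 3|w_\alpha(x)-w_\beta(x)|$ for all $\alpha,\beta$.
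\item The set $D(c,\delta)$ is Lipschitz contractible.
\item We have $D(c,\delta\res e)\subseteq D(c,\delta)$, and their Hausdorff distance is at most $2\sum_{m\geq e}\delta_m$.
\item If $\delta_e>0$, then $D(c+\delta_e,\delta\res e)$ is a subset of $D(c,\delta)$ disjoint from $D(c,\delta\res e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $w=w_\alpha-w_\beta$ and $\epsilon_m=\alpha_m-\beta_m$.
Let $n$ be least such that $\epsilon_n\delta_n\neq 0$ and $x<\ell_{n+1}$.
If there is no such $n$, then $w(x)=w(x')=0$.
Otherwise,
\[w(x)=\epsilon_n\delta_n\psi_n(x)+\ii\tau,\qquad|w(x')|\leq\delta_n|\psi_n(x')|+\tau^+,\]
where $\tau=\sum_{m>n}\epsilon_m\delta_m$ and $\tau^+=\sum_{m>n}|\epsilon_m|\delta_m$.
Admissibility gives $\tau^+\leq\delta_n/4$.
Applied to the first nonzero term of $\tau$, if there is one, it also gives $\tau^+\leq 2|\tau|$.

If $x\leq\ell_n+\delta_n/2$, then $|\psi_n(x)|\geq 1/\sqrt2$, and hence
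\[|w(x')|\leq\tfrac54\delta_n\leq 3\big(\tfrac1{\sqrt2}-\tfrac14\big)\delta_n\leq 3|w(x)|.\]
Otherwise $\psi_n(x)$ and $\psi_n(x')$ are real, with $0\leq\psi_n(x')\leq\psi_n(x)$.
Then $\delta_n\psi_n(x)$ and $|\tau|$ are both at most $|w(x)|$, and again $|w(x')|\leq 3|w(x)|$.

(2) Send $((x,w_\alpha(x)),t)$ to $(x',w_\alpha(x'))$, where $x'=tx+(1-t)\ell\geq x$.
This is well defined by (1).
It is the identity at $t=1$, and has the constant value $(\ell,\ii c)$ at $t=0$.
For another argument $((y,w_\beta(y)),u)$, put $y'=uy+(1-u)\ell$.
Then $|x'-y'|\leq|x-y|+\ell|t-u|$, and by (1),
\begin{align*}
|w_\alpha(x')-w_\beta(y')|&\leq 3|w_\alpha(x)-w_\beta(x)|+3|x'-y'|\\
&\leq 3|w_\alpha(x)-w_\beta(y)|+9|x-y|+3|x'-y'|.
\end{align*}

(3) For the inclusion, take $\alpha_m=0$ for all $m\geq e$.
For the estimate, put $\eta=\sum_{m\geq e}\delta_m$.
A point of $D(c,\delta)$ with $x\leq\ell_e$ is within $\eta$ of $D(c,\delta\res e)$, and one with $x\geq\ell_e$ is within $2\eta$ of the point $(\ell_e,\ii c)$ of that set.

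(4) Over $[0,\ell_e]$, the sequences with $\alpha_m=0$ for all $m>e$ give $D(c+\delta_e,\delta\res e)$ when $\alpha_e=1$, and $D(c,\delta\res e)$ when $\alpha_e=0$.
A function of the first kind and one of the second kind differ by $\ii\delta_e$ at $\ell_e$.
By (1), they differ at every $x\leq\ell_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $(\Phi_e)_e$ be an effective list of the partial computable maps from $\mathbb{N}$ to $\mathbb{Q}^3$.
We say that $\Phi_e$ {\em names} $z$ if it is total and $|z-\Phi_e(n)|\leq 2^{-n}$ for all $n$.

\begin{construction}
At stage $s$ we have rationals $c_s$ and $\rho_s>0$, and a finite admissible sequence $\delta^s$ of rationals.
Put $D_s=D(c_s,\delta^s)$, and let $W_s$ be the closed $\rho_s$-neighborhood of $D_s$.
We begin with $c_0=0$, $\rho_0=1$ and the empty sequence.

Suppose that $\delta^s_e$ is defined and positive.
We call $D(c_s,\delta^s\res e)$ and $D(c_s+\delta^s_e,\delta^s\res e)$ the two {\em alternatives for $e$}.
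They are finite unions of rational segments, and they are disjoint subsets of $D_s$ by Lemma \ref{lem:tree}.
Compute the least $n$ such that the gap between them exceeds $4\cdot 2^{-n}$.
This $n$ depends only on $\delta^s\res(e+1)$.
We say that $e$ {\em requires attention} if $\Phi_e(n)$ halts within $s$ steps.

\smallskip\noindent
{\bf Case 1.} Some $e$ requires attention. Then the least such $e$ {\em acts}.
Choose an alternative $D(c',\delta^s\res e)$ whose distance from $\Phi_e(n)$ exceeds $2\cdot 2^{-n}$, and put
\[c_{s+1}=c',\qquad\delta^{s+1}=(\delta^s\res e)^\frown 0,\qquad\rho_{s+1}=\min\{\rho_s/16,2^{-n}\}.\]
Then $W_{s+1}$ contains no point named by $\Phi_e$.

\smallskip\noindent
{\bf Case 2.} Otherwise, put
\[c_{s+1}=c_s,\qquad\delta^{s+1}={\delta^s}^\frown(\rho_s/4),\qquad\rho_{s+1}=\rho_s/16.\]
Finally, let $S=\bigcap_sW_s$.
\end{construction}

Since $\rho_{s+1}\leq\rho_s/16$, every $\delta^s$ is admissible, and $\delta^s_m\leq 16^{-m}$.
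In both cases $W_{s+1}\subseteq W_s$, by Lemma \ref{lem:tree}(3) and (4).
The compact sets $W_s$ are uniformly $\Pi^0_1$, so $S$ is a nonempty compact $\Pi^0_1$ set.
As $\rho_s\to 0$, it is the Hausdorff limit of the sets $D_s$.

\begin{claim}
The set $S$ is Lipschitz contractible.
\end{claim}

By induction on $e$, each $e$ acts only finitely often, and $\delta^s_e$ is eventually defined and constant.
Indeed, once all smaller indices have stopped acting, position $e$ is created if necessary and is never deleted again.
After that, $e$ can act at most once.
So $\delta^s$ converges to an infinite admissible sequence $\delta$.
The sequence $c_s$ is nondecreasing, and each positive increment is a term $\rho_u/4$ which is discarded at that moment.
Hence $c_s$ converges to a real $c$.
By Lemma \ref{lem:tree}(3) and the bound $\delta^s_m\leq 16^{-m}$, the sets $D_s$ converge to $D(c,\delta)$.
Thus $S=D(c,\delta)$, and Lemma \ref{lem:tree}(2) applies.

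\begin{claim}
The set $S$ has no computable point.
\end{claim}

Suppose that $\Phi_e$ names $z$.
Consider the last stage at which Case 2 creates position $e$.
No smaller index acts afterwards, so the number $n$ associated with $e$ stays fixed until $e$ acts.
Since $\Phi_e(n)$ halts, $e$ acts at some later stage $s$.
Then $z\notin W_{s+1}$, and so $z\notin S$.
\end{proof}

\begin{question}
Does every nonempty Lipschitz contractible planar $\Pi^0_1$ continuum have a computable point?
Does Corollary \ref{cor:contr} hold for real analytic null-homotopies?
\end{question}

\section{Immediate Consequences}

\subsection{Computable Minimizers}

Specker's phenomenon cannot occur for functions which decrease toward a point along straight lines.
These include the star-convex functions studied in optimization \cite{LV}.

\begin{theorem}
Let $f:\R^d\to\R$ be computable.
Suppose that there is a point $g$, not necessarily computable, such that $f(tx+(1-t)g)\leq f(x)$ for all $x\in\R^d$ and $t\in[0,1]$.
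Then $f$ attains its minimum at computable points arbitrarily close to $g$.
\end{theorem}

\begin{proof}
The minimum value is $f(g)$.
It is computable, since it is the minimum of $f$ on a box containing $g$.
So $\{x:f(x)\leq f(g)\}$ is a star-shaped $\Pi^0_1$ set with center $g$, and Corollary \ref{cor:star} applies.
\end{proof}

\subsection{Local Contractions}

Since Theorem \ref{thm:chain} concerns chains of inclusions, a hypothesis at a single point is enough.

\begin{theorem}
Let $S\subseteq\R^d$ be $\Pi^0_1$, and let $p\in S$.
Suppose that every neighborhood $U$ of $p$ contains a neighborhood $V$ of $p$ such that a semialgebraic null-homotopy contracts $S\cap V$ within $S\cap U$.
Then $p$ is a limit of computable points of $S$.
\end{theorem}

\begin{proof}
Let $U_d$ be any box with $p$ in its interior.
Choose boxes $U_{d-1}\supseteq\dots\supseteq U_0$ inside $U_d$ successively, each with $p$ in its interior, so that a semialgebraic null-homotopy contracts $S\cap U_{j-1}$ within $S\cap U_j$.
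By Theorem \ref{thm:chain}, $S\cap U_d$ has a computable point.
\end{proof}

\end{document}
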